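\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fa{{\mathfrak a}} \def\fb{{\mathfrak b}} \def\fc{{\mathfrak c}}
\def\fe{{\mathfrak e}} \def\fg{{\mathfrak g}} \def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}} \def\fl{{\mathfrak l}} \def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}} \def\fs{{\mathfrak s}} \def\fu{{\mathfrak u}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\cO{{\mathcal O}} \def\cS{{\mathcal S}} \def\cW{{\mathcal W}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}

\title{A linear model for van den Ban's convexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
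\subjclass[2020]{22E46, 53C35, 53D20}
\keywords{Symmetric space, Iwasawa projection, parabolic subgroup, moment map, convex cone}

\begin{document}

\begin{abstract}
Let $G$ be a real semisimple Lie group, $K$ a maximal compact subgroup, and $H$ the identity component of the fixed group of an involution. We show that on every $H$-orbit in $G/K$ the projection attached to a parabolic subgroup is analytically equivalent to the difference of a linear projection and a quadratic moment map. It follows that van den Ban's convexity theorem extends to every Iwasawa decomposition of $G$, whatever its position relative to the involution, and that it has a nonabelian version for all parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

In 1973, Kostant \cite{K} proved that the Iwasawa projection of a $K$-orbit in $G/K$ and the orthogonal projection of the corresponding orbit in the tangent space are the same convex polytope. Duistermaat \cite{D} explained the coincidence by constructing a diffeomorphism that carries one projection into the other. Lu and Ratiu \cite{LR} recognized the Iwasawa projection of a complex group as a moment map. Nonabelian linearization theorems for compact Poisson Lie groups followed in the work of Ginzburg and Weinstein \cite{GW}, Alekseev \cite{A}, and Alekseev, Meinrenken and Woodward \cite{AMW}.

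Van den Ban \cite{V} replaced $K$ by the connected fixed group $H$ of an arbitrary involution $\tau$. The orbits are then in general noncompact, and their images are sums of a polytope and a cone. Foth and Otto \cite{FO} obtained this theorem by symplectic methods for complex $G$ and antilinear $\tau$, and Otto \cite{O} treated the real case. These results concern Iwasawa decompositions $G=NAK$ in which both $A$ and $N$ are adapted to $\tau$. The strongest version known to us is due to B\u{a}libanu and van den Ban \cite{BV}. It removes the condition on $N$, but still requires the $\tau$-split part of $A$ to be as large as possible.

In this paper we remove the remaining condition: for any Iwasawa decomposition, the projection of any set $g_1Hg_2$ is an explicit convex polyhedron (Theorem \ref{abelian} and Corollary \ref{any}). We also replace the minimal parabolic subgroup by an arbitrary one, and prove a convexity theorem of Kirwan type (Theorem \ref{nonabelian}). Both results come from Theorem \ref{main}, which extends Duistermaat's linearization to noncompact $H$. It identifies the projection itself, and not only its image, with a map
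\[ \cO_X\times V\ni (X',v)\longmapsto \pr(X')-\nu(v), \]
up to a Euclidean factor on which the projection is constant. Here $\cO_X$ is an orbit of the compact group $K\cap H$, $V$ is a vector space, $\pr$ is linear and $\nu$ is quadratic. The first term produces the polytope and the second produces the cone.

The proof does not use the theorems of \cite{V,BV}. We construct a vector field that rescales both the $H$-orbits and the projection, and we linearize it. Deriving normal forms from such Euler-like vector fields is a method of Bursztyn, Lima and Meinrenken \cite{BLM}; the weighted form needed here appears in \cite{Me}. The new step is the construction of the vector field.

\section{Van den Ban's theorem and its linear model}\label{statement}

In this section we set up the notation, recall what is known, and state the central results.

Let $G$ be a connected real semisimple Lie group with finite center, $\tau$ an involution of $G$, and $H$ the identity component of $G^\tau$. Let $\theta$ be a Cartan involution commuting with $\tau$, with fixed group $K$. We write
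\[ \fg=\fk+\fp=\fh+\fq=\fg_++\fg_- \]
for the decompositions into the $(+1)$- and $(-1)$-eigenspaces of $\theta$, $\tau$ and $\theta\tau$. The Killing form $\kappa$ gives the inner product $\langle x,y\rangle=-\kappa(x,\theta y)$. Put
\[ \fs=\fp\cap\fq,\qquad K_H=K\cap H,\qquad \cO_X=\Ad(K_H)X\quad(X\in\fs). \]
The group $K_H$ is connected, and $\fg_+=(\fk\cap\fh)+\fs$ is a Cartan decomposition of a reductive Lie algebra. By Mostow's decomposition (\cite{Mo}, see also \cite[Section 7.1]{S}) the map
\begin{equation}\label{mostow}
(\fp\cap\fh)\times\fs\times K\to G,\qquad (Z,X,k)\mapsto e^Ze^Xk,
\end{equation}
is an analytic diffeomorphism. Define $\Psi:G/K\to\fs$ by $\Psi(e^Ze^X.K)=X$. Since $H=\exp(\fp\cap\fh)K_H$, the $H$-orbits in $G/K$ are the sets
\begin{equation}\label{orbits}
He^X.K=\Psi^{-1}(\cO_X).
\end{equation}

Let $\fa=\fa^\tau+\fa^{-\tau}$ be any $\tau$-stable maximal abelian subspace of $\fp$, and let $\Delta^+$ be any system of positive roots of $\fa$ in $\fg$. These data give an Iwasawa decomposition $G=NAK$ with middle projection $\mu:G\to A$. Extend $\fa^{-\tau}$ to a maximal abelian subspace $\fb$ of $\fs$, and let $\cW=N_{K_H}(\fb)/Z_{K_H}(\fb)$. Every $H$-orbit in $G/K$ contains a point $e^X.K$ with $X\in\fb$. Set
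\[ \Delta^+_-=\{\alpha\in\Delta^+\cap\theta\tau\Delta^+ :\ \theta\tau\alpha\ne\alpha\ \text{ or }\ \fg^\alpha\cap\fg_-\neq0\},
\qquad \Gamma=\sum_{\alpha\in\Delta^+_-}\R_{\geq0}H_\alpha, \]
where $H_\alpha\in\fa^{-\tau}$ is the vector dual to $\alpha|_{\fa^{-\tau}}$. We write $\pr_{\fa^{-\tau}}$ for the orthogonal projection onto $\fa^{-\tau}$.

The theorem of \cite{BV}, rewritten for the order $NAK$, says that if $\fa^{-\tau}=\fb$, then
\[ (\pr_{\fa^{-\tau}}\circ\log\circ\mu)(He^X)=\conv(\cW.X)-\Gamma\qquad(X\in\fb). \]
In \cite{V,FO,O} it is assumed in addition that $\theta\tau\alpha\in\Delta^+$ for all $\alpha\in\Delta^+$ with $\alpha|_{\fa^{-\tau}}\neq0$. We shall prove the following.

\begin{theorem}\label{abelian}
For every choice of $\fa$ and $\Delta^+$, and every $X\in\fb$,
\[ (\log\circ\mu)(He^X)=\fa^\tau+\pr_{\fa^{-\tau}}\big(\conv(\cW.X)\big)-\Gamma . \]
\end{theorem}

For $G=SL(n,\C)$ and $H=SU(p,q)$, for example, $\dim\fa^\tau$ takes all values from $0$ to $\min(p,q)$, and the hypothesis $\fa^{-\tau}=\fb$ allows only the value $0$.

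We now pass to general parabolic subgroups. Fix $D\in\fp$. Let $\fl$ be the kernel of $\ad D$, let $\fu$ be the sum of its eigenspaces with positive eigenvalue, and put $U=\exp\fu$. \emph{We assume that $\tau\fl=\fl$.} Remark \ref{remarks}(2) shows that no generality is lost. Let $K_L$ be the stabilizer of $D$ in $K_H$, put $\fs_L=\fs\cap\fl$, and let $\pr:\fg\to\fs_L$ be the orthogonal projection.

Combine the decomposition $G/K\cong U\times\exp(\fl\cap\fp)$ with Mostow's decomposition for $\fl$, and recall that $\fl$ normalizes $\fu$. We find that every point of $G/K$ is, uniquely and analytically, of the form
\[ e^Zue^Y.K,\qquad Z\in\fl\cap\fp\cap\fh,\quad u\in U,\quad Y\in\fs_L . \]
Define the $K_L$-equivariant map
\[ \Phi:G/K\to\fs_L,\qquad \Phi(e^Zue^Y.K)=Y . \]
As $e^Z\in H$, we have $Y\in\Phi(He^X.K)$ if and only if $He^XK$ meets $Ue^YK$. If $D\in\fa$ is regular and dominant for $\Delta^+$, then $\Phi=\pr_{\fa^{-\tau}}\circ\log\circ\mu$.

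The linear model is built from the spaces
\[ V=\fu\cap\fg_-,\qquad \fe=(\fl\cap\fp\cap\fh)\oplus(\fu\cap\fh) \]
and the quadratic map $\nu:V\to\fs_L$ given by $\nu(v)=-\pr[v,\theta v]$. Equivalently,
\begin{equation}\label{nu}
\langle\nu(v),\eta\rangle=\langle[\eta,v],v\rangle\qquad(\eta\in\fs_L).
\end{equation}

\begin{theorem}\label{main}
There is a $K_L$-equivariant real analytic diffeomorphism
\[ F:\fe\times\fs\times V\to G/K \]
such that for all $\epsilon\in\fe$, $X\in\fs$ and $v\in V$,
\[ F(\fe\times\cO_X\times V)=He^X.K,\qquad \Phi(F(\epsilon,X,v))=\pr(X)-\nu(v). \]
In particular, $\Phi(He^X.K)=\pr(\cO_X)-\nu(V)$.
\end{theorem}

\begin{remark}\label{remarks}\
\begin{enumerate}
\item If $\tau=\theta$, then $\fe=V=0$. For regular $D$ we then recover the diffeomorphism of \cite{D}, in the sense that $F$ intertwines the linear and the Iwasawa projection.

\item By Matsuki \cite[Theorem 1]{Ma}, every minimal parabolic subgroup is $H$-conjugate to one defined by a pair $(\fa,\Delta^+)$ as above. So an arbitrary parabolic subgroup is $H$-conjugate to one defined by an element $D$ of a $\tau$-stable $\fa$. For small $t>0$, the element $D+t\,\tau D$ defines the $\tau$-stable algebra $\fl'=\fl\cap\tau\fl$ and the nilradical $\fu'=\fu+(\fl\cap\tau\fu)$. If $x\in\fl\cap\tau\fu$, then $e^{x+\tau x}\in H\cap Ue^x$. Hence $UH=U'H$, where $U'=\exp\fu'$. The image of an $H$-orbit in $U\backslash G/K$ is therefore the full preimage of its image in $U'\backslash G/K$, which Theorem \ref{main} describes.

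\item Convexity fails if $H$ is only assumed to be real spherical. Let $H$ be the diagonal in $SL(2,\R)^3$, and let the three factors of $N$ fix $e_1$, $e_2$ and $e_1+e_2$. Up to an affine map, $\log\mu(H)$ consists of the points $(\log x,\log y,\log z)$ with $4xy-(z-x-y)^2=4$. The line $x=y=\sqrt2$ meets this set in exactly two points.
\end{enumerate}
\end{remark}

\section{Linearization}\label{linearization}

This section contains the proof of Theorem \ref{main}. We begin by splitting off the factor $\fe$.

The element $\tau D$ commutes with $D$ and has the same centralizer $\fl$. Thus $\fu=\fu_1\oplus\fu_2$, where $\ad\tau D$ is positive on $\fu_1$ and negative on $\fu_2$. These are $\fl$-stable subalgebras, and
\[ \fu_1=\fu\cap\tau\fu=(\fu\cap\fh)\oplus(\fu\cap\fq),\qquad
\fu_2=\fu\cap\theta\tau\fu=(\fu\cap\fg_+)\oplus V . \]
The summands of
\begin{equation}\label{three}
\fg=\fl\oplus(\fu_1+\theta\fu_1)\oplus(\fu_2+\theta\fu_2)
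\end{equation}
are $\kappa$-orthogonal and stable under $\theta$, $\tau$ and $\ad\fl$. From $\fp=(\fl\cap\fp)\oplus(1-\theta)\fu$ we get
\begin{align}
\fs&=\fs_L\oplus(1-\theta)(\fu\cap\fq)\oplus(1-\theta)(\fu\cap\fg_+),\label{s}\\
\fp\cap\fh&=(\fl\cap\fp\cap\fh)\oplus(1-\theta)(\fu\cap\fh)\oplus(1-\theta)V.\label{ph}
\end{align}
Let $\cS=(\fu\cap\fq)\oplus\fu_2\oplus\fs_L$. We write its elements as $m=R+B+Y$, with $B=B_++v$, $B_+\in\fu\cap\fg_+$ and $v\in V$. Put
\[ g=g(m)=e^Re^Be^Y . \]

\begin{lemma}\label{slice}
The map $\fe\times\cS\to G/K$, $(Z_0,R_0,m)\mapsto e^{Z_0}e^{R_0}g(m).K$, is a $K_L$-equivariant analytic diffeomorphism.
\end{lemma}

\begin{proof}
Suppose a nilpotent Lie algebra is the direct sum of two subspaces, and each term of its descending central series is the sum of its intersections with them. Then the product of the two exponentials is an analytic diffeomorphism onto the simply connected group \cite[Lemma IV.6.8]{H}. Apply this to $\fu=\fu_1\oplus\fu_2$, whose central series is $\ad\tau D$-stable, and to $\fu_1=(\fu\cap\fh)\oplus(\fu\cap\fq)$, whose central series is $\tau$-stable. We obtain the unique factorization $u=e^{R_0}e^Re^B$ of $u\in U$. Equivariance holds because $K_L$ preserves all the subspaces involved.
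\end{proof}

Let $r:G/K\to\cS$ be the resulting projection. Then $\Phi=Y\circ r$, and $x$ lies on the same $H$-orbit as $g(r(x)).K$. We abbreviate $\Psi(g(m).K)$ to $\Psi(m)$. By \eqref{mostow},
\begin{equation}\label{two}
g=e^Re^Be^Y=e^Ze^{\Psi}k,
\end{equation}
where $Z$, $\Psi$ and $k$ are analytic functions on $\cS$.

\begin{lemma}\label{proper}
The function $\rho=|\Psi|^2+|Y|^2$ on $\cS$ is proper and vanishes only at $0$.
\end{lemma}

\begin{proof}
Computing $g^{-1}\tau(g)$ from both sides of \eqref{two} gives
\begin{equation}\label{gauss}
(e^{-B}e^{-2R})\,e^{\tau B}=e^Yk^{-1}e^{-2\Psi}\tau(k)e^Y .
\end{equation}
Here $\tau B\in\theta\fu$. Choose an orthonormal basis of $\fg$ consisting of eigenvectors of $\ad D$, ordered by decreasing eigenvalue. Then $n=\Ad(e^{-B}e^{-2R})$ is upper unitriangular and $\bar n=\Ad(e^{\tau B})$ is lower unitriangular. The last row of $n\bar n$ is that of $\bar n$, and its last column is that of $n$. Subtracting the product of this column and this row leaves the same situation in one dimension less. By induction, the entries of $n$ and $\bar n$ are polynomials in those of $n\bar n$, and $n\bar n$ is orthogonal only if $n=\bar n=1$.

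If $\rho$ is bounded, so is the right side of \eqref{gauss}. Hence $n$ and $\bar n$ are bounded, and so are $B$ and $R$. If $\rho=0$, the right side lies in $K$, and therefore $B=R=0$.
\end{proof}

Give the coordinate $v$ weight $1$, and give $m'=R+B_++Y$ weight $2$. The corresponding dilations are $\delta_t(m'+v)=t^2m'+tv$, and their Euler vector field is $E(m)=2m'+v$. An analytic function $f$ on $\cS$ has \emph{order at least $j$} if its Taylor series at $0$ has no terms of weight less than $j$. In that case $t^{-j}f(\delta_tm)$ is analytic on $\R\times\cS$.

\begin{lemma}\label{taylor}
The function $\Psi$ has order at least $2$, and its part of weight $2$ is
\[ \Psi_0(m)=Y+\tfrac12(1-\theta)(R+B_+)-\tfrac14[v,\theta v]. \]
The function $\pr\circ\Psi$ has no terms of weight $3$.
\end{lemma}

\begin{proof}
Denote the components of $x\in\fg$ in $\fk\cap\fh$, $\fk\cap\fq$, $\fp\cap\fh$, $\fp\cap\fq$ by $x_{kh}$, $x_{kq}$, $x_{ph}$, $x_{pq}$. The Campbell--Hausdorff formula applied to \eqref{mostow} yields
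\[ \Psi(e^x.K)=x_{pq}-\tfrac12[x_{ph},x_{kq}]-\tfrac12[x_{pq},x_{kh}]+O(|x|^3). \]
We substitute
\[ x=\log g(m)=m+\tfrac12\big([R,B]+[R,Y]+[B,Y]\big)+O(|m|^3). \]
Since $v_{pq}=v_{kh}=0$, $v_{ph}=\frac12(v-\theta v)$ and $v_{kq}=\frac12(v+\theta v)$, the first assertion follows.

A term of weight $3$ is either independent of $R$ and odd in $v$, or bilinear in $R$ and $v$. We have $\Psi(\theta\tau(g).K)=\Psi(g.K)$, and on the subspace $R=0$ the involution $\theta\tau$ acts by $v\mapsto-v$. So terms of the first kind do not occur. By the two displayed formulas, a term of the second kind is a sum of brackets of elements of $\fu_1+\theta\fu_1$ with elements of $\fu_2+\theta\fu_2$. By \eqref{three} and the invariance of $\kappa$, such brackets are orthogonal to $\fl$.
\end{proof}

Next we compute the derivative of $\Phi$ at $g.K$, where $g=g(m)=ue^Y$. For $\gamma\in\fg$, let $g\gamma$ be the velocity at $s=0$ of the curve $ge^{s\gamma}.K$. A curve $e^{Z_0(s)}u(s)e^{Y(s)}$ through $g$ with $Z_0(0)=0$ has left logarithmic derivative in
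\[ e^{-\ad Y}\dot Z_0+\frac{1-e^{-\ad Y}}{\ad Y}\,\dot Y+\fu . \]
The first summand lies in $\fg_-$, and $\pr$ annihilates $\fg_-$, $\fu$ and $\fk$. If this curve has velocity $g\gamma$ in $G/K$, it follows that $\pr\gamma=\frac{\sinh\ad Y}{\ad Y}\dot Y$. Therefore
\begin{equation}\label{dPhi}
\langle\eta,d\Phi(g\gamma)\rangle=\kappa\Big(\frac{\ad Y}{\sinh\ad Y}\,\eta,\ \gamma\Big)\qquad(\eta\in\fs_L).
\end{equation}
For $z\in\fh$, the vector field generated by $z$ has the value $\tilde z=g\Ad(g^{-1})z$ at $g.K$.

To solve linear equations involving $d\Phi$ analytically across the critical points, we work with functions of $(m,\eta)\in\cS\times\fs_L$ that are analytic in $m$ and linear in $\eta$. They form a module over the ring of analytic functions on $\cS$. Consider the submodules
\begin{align*}
I&=\{\,\langle\eta,d\Phi(\widetilde{z(m)})\rangle\ :\ z:\cS\to\fh\text{ analytic}\,\},\\
J&=\{\,\langle[\eta,m],b(m)\rangle\ :\ b:\cS\to\fg\text{ analytic}\,\}.
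\end{align*}
Congruences between $\fg$-valued functions are understood componentwise. The following two rules hold modulo either submodule.
\begin{enumerate}
\item[(i)] Let $a:\cS\to\fg$ be analytic, and suppose that $\ad a$ has real eigenvalues. If $[a,\eta]\equiv0$, then $\varphi(\ad a)\eta\equiv\varphi(0)\eta$ for every function $\varphi$ holomorphic near $\R$. Conversely, $e^{\ad a}\eta\equiv\eta$ implies $[a,\eta]\equiv0$, because $(e^{\ad a}-1)/\ad a$ has an analytic inverse.
\item[(ii)] The analytic maps $c:\cS\to G$ with $\Ad(c)\eta\equiv\eta$ form a group. This group is stable under $\theta$ and $\tau$, because $\theta\eta=\tau\eta=-\eta$.
\end{enumerate}

\begin{lemma}\label{JI}
We have $J\subseteq I$.
\end{lemma}

\begin{proof}
We compute modulo $I$. For constant $z\in\fk\cap\fh\cap\fl$, equivariance gives $\langle\eta,d\Phi(\tilde z)\rangle=\langle\eta,[z,Y]\rangle=\kappa([Y,\eta],z)$. Since $[Y,\eta]$ lies in $\fk\cap\fh\cap\fl$, this shows that $[Y,\eta]\equiv0$.

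Now \eqref{dPhi} and (i) give $\kappa(\Ad(g)\eta,z)\equiv0$ for all $z\in\fh$. In other words, $(1+\tau)\Ad(e^Re^B)\eta\equiv0$, which can be rewritten as
\[ e^{2\ad R}e^{\ad B}\eta-\eta\ \equiv\ e^{\ad\tau B}\eta-\eta . \]
The left side has values in $\fu$ and the right side in $\theta\fu$, so both are congruent to $0$. By (i) and (ii) we obtain first $[B,\eta]\equiv0$ and then $[R,\eta]\equiv0$. Thus $[\eta,m]\equiv0$.
\end{proof}

\begin{lemma}\label{modJ}
Modulo $J$ we have $[\Psi,\eta]\equiv0$ and $\Ad(k)\eta\equiv\eta$. Moreover, the function $\omega=2\Psi-E\Psi$ satisfies $\langle\eta,\omega\rangle\equiv0$.
\end{lemma}

\begin{proof}
The brackets of $\eta$ with $R$, $B_+$, $v$ and $Y$ lie in the independent subspaces $\fu\cap\fh$, $\fu\cap\fg_+$, $V$ and $\fl$. Each of them is therefore congruent to $0$, and $g$ belongs to the group in (ii). So do
\[ c=g\theta(g)^{-1}=e^Ze^{2\Psi}e^Z\qquad\text{and}\qquad c\,\tau(c)^{-1}=e^{4\Psi'},\quad \Psi'=\Ad(e^Z)\Psi . \]
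By (i), $[\Psi',\eta]\equiv0$. From $e^{2Z}=e^{-2\Psi'}c$ we get $[Z,\eta]\equiv0$. Then $e^{2\Psi}=e^{-Z}ce^{-Z}$ gives $[\Psi,\eta]\equiv0$, and \eqref{two} gives $\Ad(k)\eta\equiv\eta$.

Let $\partial$ be an analytic vector field on $\cS$. We evaluate $\kappa(\eta,g^{-1}\partial g)$ using each factorization in \eqref{two}. All the adjoint operators that appear can be transferred to $\eta$, on which they act trivially modulo $J$. The result is
\[ \kappa(\eta,\partial R+\partial B+\partial Y)\equiv\kappa(\eta,\partial Z+\partial\Psi+k^{-1}\partial k). \]
Since $\eta$ is orthogonal to $\fu$, $\fh$ and $\fk$, this says that $\langle\eta,\partial(\Psi-Y)\rangle\equiv0$.

In particular, $\langle\eta,E(\Psi-Y)\rangle\equiv0$. Also, in linear coordinates $m_i$ we can write $\langle\eta,\partial_i(\Psi-Y)\rangle=\langle[\eta,m],b_i(m)\rangle$. Integration along rays gives
\[ \langle\eta,\Psi-Y\rangle=\Big\langle[\eta,m],\ \sum_i m_i\int_0^1 s\,b_i(sm)\,ds\Big\rangle\equiv0 . \]
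Finally, $\omega=(2-E)(\Psi-Y)$ because $EY=2Y$.
\end{proof}

We can now construct the vector field announced in the introduction.

\begin{prop}\label{field}
There is a $K_L$-invariant analytic vector field $\xi$ on $\cS$ with the following properties.
\begin{enumerate}
\item[(a)] $\xi Y=2Y$, and $\xi(p\circ\Psi)=2d\,(p\circ\Psi)$ for every $K_H$-invariant homogeneous polynomial $p$ of degree $d$ on $\fs$.
\item[(b)] The $v$-component of $\xi-E$ has order at least $2$, and its $m'$-component has order at least $3$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{taylor}, $\omega$ has order at least $3$ and $\pr\circ\,\omega$ has order at least $4$. Let $J'$ consist of the finite sums of products of an element of $J$ with a function of order at least $2$.

We claim that $\langle\eta,\omega\rangle\in J'$. By Lemma \ref{modJ},
\[ \langle\eta,\omega\rangle=\langle[\eta,m'],b'\rangle+\langle[\eta,v],b''\rangle \]
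with analytic $b'$ and $b''$. Delete from $b'$ its Taylor terms of weight at most $1$, and from $b''$ those of weight at most $2$. This removes from the right side exactly its part of weight at most $3$, which is zero. The identity therefore persists. Since $[\eta,m']\equiv[\eta,v]\equiv0$ modulo $J$, the claim follows.

Put
\[ \gamma=\Ad(k^{-1})\,\frac{1-e^{-\ad\Psi}}{\ad\Psi}\,\omega . \]
Then $g\gamma$ is the velocity of the curve $e^Ze^{\Psi+s\omega}.K$, so $d\Psi(g\gamma)=\omega$. By \eqref{dPhi},
\[ \langle\eta,d\Phi(g\gamma)\rangle=\langle\eta,\omega\rangle+\kappa(\eta'-\eta,\omega),\qquad
\eta'=\frac{e^{\ad\Psi}-1}{\ad\Psi}\Ad(k)\frac{\ad Y}{\sinh\ad Y}\,\eta . \]
Lemma \ref{modJ} shows that $\eta'\equiv\eta$ modulo $J$. Hence $\langle\eta,d\Phi(g\gamma)\rangle\in J'$. By Lemma \ref{JI} there is an analytic map $z:\cS\to\fh$ \emph{of order at least $2$} such that $d\Phi(\tilde z)=d\Phi(g\gamma)$. Define
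\[ \xi=E+dr(g\gamma-\tilde z). \]

Since $\Phi=Y\circ r$, we have $\xi Y=EY=2Y$. The function $p\circ\Psi$ on $G/K$ is $H$-invariant by \eqref{orbits}. So it factors through $r$ and is annihilated by $\tilde z$. Consequently
\[ \xi(p\circ\Psi)=dp_\Psi(E\Psi+\omega)=dp_\Psi(2\Psi)=2d\,(p\circ\Psi), \]
which proves (a).

All components of $dr(g\gamma)$ have order at least $3$, because $\omega$ does. We can write $dr(\tilde z)=Q(m)z(m)$, where the linear map $Q(m):\fh\to\cS$ depends analytically on $m$. By \eqref{ph} we have $\fh\subseteq\fk+\fe+V$. At the base point, $dr$ kills the directions in $\fe$ and is the identity on those in $V$. Thus $Q(0)\fh\subseteq V$, and the $m'$-component of $Q$ has order at least $1$. This proves (b).

Properties (a) and (b) survive averaging over $K_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (a) we have $\xi\rho=4\rho$. Lemma \ref{proper} then shows that the flow $\phi_s$ of $\xi$ is complete, and that $\phi_s(m)\to0$ as $s\to-\infty$ for every $m$.

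We linearize $\xi$ by the argument of \cite{BLM,Me}. For $t>0$ put $\chi_t=\delta_t^{-1}\circ\phi_{\log t}$. Then $\chi_1=\mathrm{id}$ and
\[ \frac{d}{dt}\chi_t=\xi_t\circ\chi_t,\qquad \xi_t(m)=t^{-1}\delta_t^{-1}\big((\xi-E)(\delta_tm)\big). \]
By (b), $\xi_t$ extends analytically to $t=0$, and $\xi_t(0)=0$ for all $t$. So near the origin the limit $\chi=\lim_{t\to0}\chi_t$ exists and is an analytic diffeomorphism between neighborhoods of $0$. Since $\chi_t\circ\phi_s=\delta_{e^s}\circ\chi_{te^s}$, the limit exists on all of $\cS$, and
\[ \chi\circ\phi_s=\delta_{e^s}\circ\chi\qquad(s\in\R). \]
Any two points can be moved simultaneously into a given neighborhood of $0$ by the flow. Hence $\chi$ is an injective analytic local diffeomorphism. Its image is stable under dilations and contains a neighborhood of $0$, so $\chi$ is onto. It is also $K_L$-equivariant.

By (a), $Y\circ\chi_t=Y$, and so $Y\circ\chi=Y$. The functions $t^{-2}\Psi\circ\delta_t$ converge to $\Psi_0$ locally uniformly. For $p$ as in (a) it follows that
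\[ p\big(\Psi_0(\chi(m))\big)=\lim_{t\to0}p\big(t^{-2}\Psi(\phi_{\log t}(m))\big)=p(\Psi(m)). \]
Invariant polynomials separate the orbits of a compact group. Therefore $\Psi_0(\chi(m))\in\cO_{\Psi(m)}$.

By \eqref{s} and Lemma \ref{taylor}, the map $\Lambda(m)=(\Psi_0(m),v/2)$ is a $K_L$-equivariant polynomial diffeomorphism $\cS\to\fs\times V$, and
\[ Y=\pr(\Psi_0(m))-\nu(v/2). \]
Define
\[ F\big((Z_0,R_0),X,v\big)=e^{Z_0}e^{R_0}\,g\big(\chi^{-1}\Lambda^{-1}(X,v)\big).K . \]
This is a diffeomorphism by Lemma \ref{slice}. We have shown that $\Phi(F(\epsilon,X,v))=\pr(X)-\nu(v)$ and that $F(\epsilon,X,v)\in He^X.K$. As $F$ is onto, \eqref{orbits} gives $F(\fe\times\cO_X\times V)=He^X.K$.
\end{proof}

\section{Symplectic convexity}\label{convexity}

Theorem \ref{main} reduces the description of $\Phi(He^X.K)$ to a problem about ordinary moment maps. We start with minimal parabolic subgroups.

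\begin{proof}[Proof of Theorem \ref{abelian}]
Take $D\in\fa$ regular and dominant, so that $\fs_L=\fa^{-\tau}$ and $U=N$. Kostant's linear convexity theorem \cite[Theorem 8.2]{K}, applied to $\fg_+$, says that the orthogonal projection of $\cO_X$ to $\fb$ is $\conv(\cW.X)$. Hence $\pr(\cO_X)=\pr_{\fa^{-\tau}}(\conv(\cW.X))$.

The space $V$ is the orthogonal sum of its weight spaces $V_\beta$ under $\fa^{-\tau}$. By \eqref{nu}, $\nu(\sum v_\beta)$ is the vector dual to $\sum|v_\beta|^2\beta$. Moreover, $V$ is the sum of the spaces $(1-\theta\tau)\fg^\alpha$ with $\alpha\in\Delta^+\cap\theta\tau\Delta^+$. Such a space has weight $\alpha|_{\fa^{-\tau}}$, and it is nonzero exactly when $\alpha\in\Delta^+_-$. Thus $\nu(V)=\Gamma$.

Theorem \ref{main} now gives the projection of $\log\mu(He^X)$ to $\fa^{-\tau}$. The set $\log\mu(He^X)$ is invariant under translation by $\fa^\tau$, because $\exp\fa^\tau\subseteq H$.
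\end{proof}

\begin{cor}\label{any}
Let $G=N'A'K'$ be any Iwasawa decomposition, with middle projection $\mu'$. For all $g_1,g_2\in G$, the set $\log\mu'(g_1Hg_2)$ is a convex polyhedron, affinely isomorphic to one of the sets in Theorem \ref{abelian}.
\end{cor}

\begin{proof}
After conjugating the decomposition by $g_1^{-1}$ and changing $g_2$, we may assume that $g_1=e$. By Matsuki's theorem, quoted in Remark \ref{remarks}(2), there are $h\in H$ and a pair $(\fa,\Delta^+)$ such that $h^{-1}N'A'h=NA$ and $h^{-1}N'h=N$. Let $\iota:A'\to A$ be the isomorphism induced on the quotients by $N'$ and $N$, and write $K'=cKc^{-1}$. Then
\[ \mu(h^{-1}yc)=\iota(\mu'(y))\,\mu(h^{-1}c)\qquad(y\in G). \]
As $y$ runs through $Hg_2$, the element $h^{-1}yc$ runs through $Hg_2c$. Finally, $Hg_2cK=He^XK$ for some $X\in\fb$.
\end{proof}

For general $D$ we use the following real form of Kirwan's convexity theorem.

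\begin{theorem}[{O'Shea and Sjamaar \cite[Theorem 3.1(i)]{OS}}]\label{os}
Let $C$ be a compact connected Lie group with an involution $\sigma$, and let $M$ be a connected Hamiltonian $C$-manifold with proper moment map $\Theta$. Let $j$ be an antisymplectic involution of $M$ such that $\Theta\circ j=-\sigma\circ\Theta$ and $M^j\neq\emptyset$. Then $\Theta(M^j)$ meets a closed restricted Weyl chamber of $(C,\sigma)$ in a closed, convex, locally polyhedral set.
\end{theorem}

Let $\fb\subseteq\fs$ and $\fb_L\subseteq\fs_L$ be maximal abelian subspaces. Choose closed Weyl chambers $\fb^+$ and $\fb_L^+$ for $\fg_+$ and $\fl\cap\fg_+$, respectively. By $K_L$-equivariance, $\Phi(He^X.K)$ is determined by its intersection with $\fb_L^+$.

\begin{theorem}\label{nonabelian}
The set
\[ \mathcal C=\{(X,Y)\in\fb^+\times\fb_L^+\ :\ He^XK\cap Ue^YK\neq\emptyset\} \]
is a closed convex polyhedral cone. In particular, $\Phi(He^X.K)\cap\fb_L^+$ is a convex polyhedron for every $X\in\fs$.
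\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\mathcal C$ consists of the pairs in $\fb^+\times\fb^+_L$ with $Y\in\pr(\cO_X)-\nu(V)$. It is thus invariant under positive scalars.

Let $C$ be the identity component of the centralizer of $\theta\tau$ in the compact group $\mathrm{Aut}(\fk+i\fp)$, where $\fk+i\fp\subseteq\fg\otimes_\R\C$. Let $C_L$ be the identity component of the stabilizer of $iD$ in $C$. The Lie algebras of these groups are
\[ \fc=(\fk\cap\fh)+i\fs,\qquad \fc_L=(\fk\cap\fh\cap\fl)+i\fs_L, \]
and $\theta$ induces an involution $\sigma$ on both groups. The group $C_L$ acts unitarily on $V_\C$. Identify $\fc^*$ with $i\fc$ and $\fc_L^*$ with $i\fc_L$. Extend $\pr$ to the orthogonal projection $i\fc\to i\fc_L$, and extend $\nu$ to a map $V_\C\to i\fc_L$ by using the Hermitian product in \eqref{nu}.

The group $C\times C_L$ acts on
\[ M=T^*C\times V_\C=C\times i\fc\times V_\C \]
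by left and right translations on $C$ and by the action of $C_L$ on $V_\C$. For suitable multiples of the standard symplectic forms, the moment map is
\[ \Theta(c,\zeta,v)=\big(-\Ad(c)\zeta,\ \pr(\zeta)-\nu(v)\big). \]
The element $D-\tau D\in\fs_L$ has positive eigenvalues on $\fu_2$. So $\langle\nu(v),D-\tau D\rangle$ is positive definite in $v$, and $\Theta$ is proper.

The involution $j(c,\zeta,v)=(\sigma(c),\bar\zeta,\bar v)$ satisfies the hypotheses of Theorem \ref{os}, and $M^j=C^\sigma\times\fs\times V$; see \cite[Examples 2.6 and 2.7]{OS}. For $\zeta\in\fs$, the orbits of $C^\sigma$ and of its identity component $\Ad(K_H)$ coincide \cite[Example 2.9]{OS}. Hence
\[ \Theta(M^j)\cap\big((-\fb^+)\times\fb_L^+\big)=\{(-X,Y):(X,Y)\in\mathcal C\}. \]
Theorem \ref{os} shows that $\mathcal C$ is closed, convex and locally polyhedral. A cone that is polyhedral near its apex is polyhedral.
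\end{proof}

We close by returning to the setting of \cite{FO}. A symplectic interpretation for the more general parabolic subgroups of \cite{BV} was anticipated in the introduction of that paper.

\begin{cor}\label{complex}
Let $G$ be complex and $\tau$ antilinear, and let $D$ be arbitrary with $\tau\fl=\fl$. The submanifold $M_X=F(0\times\cO_X\times V)$ of $He^X.K$ carries a symplectic form for which $\Phi$ is a proper moment map for the identity component of $K_L$. All nonempty fibers of $\Phi$ on $He^X.K$ are connected.
\end{cor}

\begin{proof}
In this case $\fs=i(\fk\cap\fh)$, so $\cO_X$ is a coadjoint orbit of $K_H$. Since $\theta\tau$ is complex linear, $V$ is a unitary $K_L$-module. The map $(X',v)\mapsto\pr(X')-\nu(v)$ is a moment map for a product form on $\cO_X\times V$, and it is proper as in the preceding proof. A proper moment map on a connected symplectic manifold has connected fibers \cite[Theorem 1.1]{LMTW}. Now apply $F$.
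\end{proof}

Under the hypotheses of \cite{FO} one has $\fu_1=0$, and $M_X=He^X.K\cap N\exp(\fa^{-\tau}).K$ is the symplectic leaf studied there. Theorem \ref{main} thus shows that this leaf is equivariantly diffeomorphic to $\cO_X\times V$, with the same moment map. We have not proved that $F$ can be chosen to carry the product form to the Evens--Lu form used in \cite{FO}.

\begin{thebibliography}{LMTW}

\bibitem[A]{A} A. Alekseev, \emph{On Poisson actions of compact Lie groups on symplectic manifolds}, J. Differential Geom. \textbf{45} (1997), 241--256.

\bibitem[AMW]{AMW} A. Alekseev, E. Meinrenken and C. Woodward, \emph{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier \textbf{51} (2001), 1691--1717.

\bibitem[BV]{BV} D. B\u{a}libanu and E. P. van den Ban, \emph{Convexity theorems for semisimple symmetric spaces}, Forum Math. \textbf{28} (2016); arXiv:1401.1093.

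\bibitem[BLM]{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

\bibitem[D]{D} J. J. Duistermaat, \emph{On the similarity between the Iwasawa projection and the diagonal part}, M\'em. Soc. Math. France \textbf{15} (1984), 129--138.

\bibitem[FO]{FO} P. Foth and M. Otto, \emph{A symplectic approach to van den Ban's convexity theorem}, Doc. Math. \textbf{11} (2006), 407--424.

\bibitem[GW]{GW} V. L. Ginzburg and A. Weinstein, \emph{Lie-Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. \textbf{5} (1992), 445--453.

\bibitem[H]{H} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[K]{K} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

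\bibitem[LR]{LR} J.-H. Lu and T. Ratiu, \emph{On the nonlinear convexity theorem of Kostant}, J. Amer. Math. Soc. \textbf{4} (1991), 349--363.

\bibitem[Ma]{Ma} T. Matsuki, \emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan \textbf{31} (1979), 331--357.

\bibitem[Me]{Me} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. \textbf{32} (2021); arXiv:2001.10518.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955), 31--54.

\bibitem[OS]{OS} L. O'Shea and R. Sjamaar, \emph{Moment maps and Riemannian symmetric pairs}, Math. Ann. \textbf{317} (2000), 415--457.

\bibitem[O]{O} M. Otto, \emph{Restriction of the moment map to certain non-Lagrangian submanifolds}, arXiv:math/0609541.

\bibitem[S]{S} H. Schlichtkrull, \emph{Hyperfunctions and harmonic analysis on symmetric spaces}, Birkh\"auser, 1984.

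\bibitem[V]{V} E. P. van den Ban, \emph{A convexity theorem for semisimple symmetric spaces}, Pacific J. Math. \textbf{124} (1986), 21--55.

\end{thebibliography}

\end{document}
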